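\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[framemethod=default]{mdframed}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}

\begin{document}
\title{On a short proof of message compression with two senders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a communication task in which Alice, Bob and Charlie hold correlated inputs $X$, $Y$ and $Z$. Alice and Bob each send one message to Charlie, who has to sample a pair $MN$, where $M$ is generated from $X$ and $N$ from $Y$. Anshu and Yao obtained a one-shot achievable region for this task from the convex-split lemma, position-based decoding and a multi-scale hypothesis test.

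We give a short, self-contained proof of their theorem, with slightly better constants. Each sender samples by an exponential race, and Charlie outputs the pair that minimizes the product of the two clocks divided by the probability of the pair. The analysis is one union bound. We also show that the $\log\log$ term in the theorem cannot be removed.
\end{abstract}

\section{Introduction}

In {\em message compression}, also known as channel simulation, a sender helps a receiver to sample from a distribution that depends on the sender's input. The one-shot problem with a single sender is well understood, both without~\cite{JRS,HJMR} and with~\cite{BR,AJW} side information at the receiver. This paper concerns the version with two senders, studied in~\cite{AJW,AY}, which contains the distributed source coding problem of Slepian and Wolf~\cite{SW}. We keep the name it has in~\cite{AY}.

\vspace{0.1in}

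\noindent{\bf Task C:} The random variables $XYZMN$ satisfy the Markov conditions $M-X-YZN$ and $N-Y-XZM$. The inputs of Alice, Bob and Charlie are $X$, $Y$ and $Z$. Each of Alice and Bob has a separate source of randomness shared with Charlie, and sends him one message. Charlie must produce $M'N'$ with $\frac12\|XYZMN-XYZM'N'\|_1\le\epsilon$.

\vspace{0.1in}

For many independent copies of the task, time sharing achieves the rates
\[
R_1\ge \mathrm{I}(X:M|NZ),\qquad R_2\ge \mathrm{I}(Y:N|MZ),\qquad R_1+R_2\ge \mathrm{I}(XY:MN|Z).
\]
The main theorem of Anshu and Yao~\cite[Theorem 3.4]{AY} is a counterpart of this region for a single copy. Each mutual information is replaced by the logarithm of a likelihood ratio, and the sum constraint alone pays an extra term of about $\log\log\max\{|\M|,|\N|\}$.

The shortest route we know to bounds of this kind came later, through the Poisson matching lemma. Li and Anantharam~\cite[Section IX]{LA} used it for distributed lossy source coding, and Liu and Li~\cite{LL} extended the method to general networks. Both works rank the candidates for one message, turn the ranks into a distribution, and then decode the two messages one after the other.

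\subsection*{Our results}

\begin{itemize}
\item We prove the theorem of Anshu and Yao from first principles (Theorem~\ref{thm:main}). Under their hypothesis, the overhead of $3\log\frac1\delta$ bits per sender is reduced to rounding, and the error $\epsilon+8\delta$ to $\epsilon+4\delta$. The complete proof consists of Section~\ref{sec:prelim} and Subsection~\ref{subsec:main}.
\item We show that the $\log\log$ term is necessary, with leading constant $1$ (Theorem~\ref{thm:lower}). This is independent of the achievability proof.
\end{itemize}

\subsection*{Our techniques}

Our encoders are those of~\cite{LA,LL}. Each sender attaches an exponential random variable, called a {\em clock}, to every pair of a message and a symbol, and samples by a race among the clocks. This is the Gumbel-max trick~\cite{Gumbel}, or the finite case of the Poisson functional representation~\cite{LE}.

The simplification is in the decoder. Charlie multiplies the clocks of $m$ and $n$, divides by $p_{MN|Z=z}(m,n)$, and takes the minimum over all pairs. As in~\cite{SW}, an incorrect pair is wrong in the first coordinate, in the second, or in both, and these three cases give the three constraints. The last case involves the area under a hyperbola, which supplies the $\log\log$ term.

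\subsection*{Organisation}

Section~\ref{sec:prelim} proves two elementary facts. Section~\ref{sec:ach} contains the protocol, its analysis and a comparison with earlier proofs. Section~\ref{sec:lower} contains the lower bound.

\section{Preliminaries}
\label{sec:prelim}

All alphabets are finite, and $M$ and $N$ take values in $\M$ and $\N$. We write $[k]$ for $\{1,\ldots,k\}$, $\log$ for the logarithm to base $2$, and $s/0=\infty$ for $s>0$. A {\em clock} is an exponential random variable of mean $1$. The $\ell_1$ distance between the distributions of $X$ and $X'$ is denoted by $\|X-X'\|_1$. It is at most $2\Pr[X\ne X']$ under any coupling.

The first fact is the standard property of exponential races that also underlies~\cite{LE,LA}.

\begin{fact}[Exponential race]\label{fact:race}
Let $(w_i)$ be a probability distribution on a finite set, let $(E_i)$ be independent clocks, and let $I$ be the index minimizing $E_i/w_i$. Then $\Pr[I=i]=w_i$. Conditioned on $I=i$, the mean of $E_i$ is $w_i$, and $E_j\ge U_j$ for all $j\ne i$, where the $U_j$ are uniform on $[0,1]$ and independent of each other and of $E_i$.
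\end{fact}

\begin{proof}
Fix $i$ with $w_i>0$, and put $G_j\defeq E_j-(w_j/w_i)E_i$ for $j\ne i$. Up to a null set, $I=i$ exactly when all $G_j$ are positive. The substitution has Jacobian $1$, and $\sum_jE_j=E_i/w_i+\sum_{j\ne i}G_j$. So on the positive orthant, $(E_i,(G_j)_{j\ne i})$ has the density
\[
e^{-s/w_i}\prod_{j\ne i}e^{-g_j}.
\]
This is $w_i$ times the density of independent exponential variables with means $w_i,1,\ldots,1$. Take $U_j\defeq1-e^{-G_j}\le G_j\le E_j$.
\end{proof}

\begin{fact}[Area under a hyperbola]\label{fact:area}
If $U,V$ are independent and uniform on $[0,1]$, then $\Pr[UV\le t]\le\theta+t\ln\frac1\theta$ for all $t\ge0$ and $\theta\in(0,1)$.
\end{fact}

\begin{proof}
The probability equals $\int_0^1\min\{1,t/v\}\,dv\le\theta+\int_\theta^1(t/v)\,dv$.
\end{proof}

\section{Achievability with two senders and one receiver}
\label{sec:ach}

\begin{definition}\label{def:task}
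Let $XYZMN$ be as in Task C, which means that\footnote{Definition 3.1 of~\cite{AY} restates Task C with abbreviated Markov conditions. We use the full conditions of Task C, as does the proof given there.}
\[
p_{XYZMN}(x,y,z,m,n)=p_{XYZ}(x,y,z)\,p_{M|X=x}(m)\,p_{N|Y=y}(n).
\]
An {\bf $(R_1,R_2,\epsilon)$ protocol} solves Task C with error at most $\epsilon$, using at most $R_1$ bits from Alice and at most $R_2$ bits from Bob. The two sources of shared randomness are independent of each other and of $XYZ$.
\end{definition}

To each $(x,y,z,m,n)$ in the support of $XYZMN$ we associate the ratios
\[
r_1\defeq\frac{p_{M|X=x}(m)}{p_{M|N=n,Z=z}(m)},\qquad
r_2\defeq\frac{p_{N|Y=y}(n)}{p_{N|M=m,Z=z}(n)},\qquad
r_3\defeq\frac{p_{M|X=x}(m)\,p_{N|Y=y}(n)}{p_{MN|Z=z}(m,n)}.
\]

\subsection{Revisiting the earlier hypothesis test}

This subsection is only motivation. In~\cite{AY}, the candidates $m$ and $n$ come with auxiliary numbers, which after rescaling form a point $(e,f)$ of the unit square. Charlie has to recognize the correct pair from this point. The natural test, for trivial $Z$, accepts when $ef\le t\,p_{MN}(m,n)$ for a suitable $t$.

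Anshu and Yao consider this region and compute its area~\cite[Section 3.1]{AY}. They set it aside because it is the whole square when $t\,p_{MN}(m,n)\ge1$, and such pairs may carry most of the probability. They then build another test from a self-similar partition of the square, which takes up most of their proof.

However, such pairs do no harm. Fact~\ref{fact:area} holds for every threshold and is affine in it. A union bound over $(m,n)$ therefore needs only the fact that the numbers $p_{MN}(m,n)$ sum to $1$. Moreover, if Charlie minimizes $ef/p_{MN}(m,n)$, he needs no threshold, and no separate tests for the two individual constraints.

\subsection{Achievable region for Task C}
\label{subsec:main}

\begin{theorem}\label{thm:main}
Let $\epsilon\in(0,1)$, $\delta\in(0,\frac12]$ and $K\defeq\max\{|\M|,|\N|\}$. Suppose that $R_1,R_2$ satisfy
\begin{equation}\label{eq:hyp}
\Pr_{XYZMN}\left[r_1\le\delta\,2^{R_1}\ \text{ and }\ r_2\le\delta\,2^{R_2}\ \text{ and }\ r_3\le\delta^4\,2^{R_1+R_2-\log\log\frac K\delta}\right]\ge1-\epsilon.
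\end{equation}
Then there is an $(\ell_1,\ell_2,\epsilon+4\delta)$ protocol, where $\ell_i\defeq\max\{0,\lceil R_i\rceil\}$.
\end{theorem}

Theorem 3.4 of~\cite{AY} assumes Eq.~\eqref{eq:hyp} with $1/\sqrt\delta$ an integer, so that $\delta\le\frac14$, and asserts the existence of an $(R_1+3\log\frac1\delta,\,R_2+3\log\frac1\delta,\,\epsilon+8\delta)$ protocol. Since $3\log\frac1\delta\ge1$ and message lengths are non-negative, it follows from Theorem~\ref{thm:main}.

\begin{proof}
Set $L_i\defeq2^{\ell_i}\ge2^{R_i}$. The parties act as follows.

\begin{mdframed}
\noindent\textbf{Input:} Alice, Bob and Charlie hold $x$, $y$ and $z$, drawn from $XYZ$.

\medskip
\noindent\textbf{Shared resources:} Alice and Charlie share clocks $E_a(m)$ for $a\in[L_1]$, $m\in\M$. Bob and Charlie share clocks $F_b(n)$ for $b\in[L_2]$, $n\in\N$. All clocks are independent.

\medskip
\noindent\textbf{The protocol:}
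\begin{enumerate}
\item Alice finds the pair $(A,\hat M)$ minimizing $E_a(m)/p_{M|X=x}(m)$ and sends $A$.
\item Bob finds the pair $(B,\hat N)$ minimizing $F_b(n)/p_{N|Y=y}(n)$ and sends $B$.
\item Charlie outputs the pair $(M',N')$ minimizing $E_A(m)\,F_B(n)/p_{MN|Z=z}(m,n)$.
\end{enumerate}
\end{mdframed}

Alice runs the race of Fact~\ref{fact:race} with weights $p_{M|X=x}(m)/L_1$, and Bob runs an independent race with weights $p_{N|Y=y}(n)/L_2$. So $XYZ\hat M\hat N$ has exactly the distribution of $XYZMN$, and the error is at most $\Pr[M'N'\ne\hat M\hat N]$.

For a tuple $(x,y,z,m,n)$ satisfying the three inequalities in Eq.~\eqref{eq:hyp}, Lemma~\ref{lem:decode} below bounds the conditional probability of $M'N'\ne\hat M\hat N$ by
\[
\delta+\delta+\delta^4\,\frac{\ln(K^2/\delta)}{\log(K/\delta)}+\delta\;\le\;3\delta+2\delta^4\;\le\;4\delta.
\]
The remaining tuples have total probability at most $\epsilon$.
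\end{proof}

\begin{lemma}\label{lem:decode}
For every $(x,y,z,m,n)$ in the support of $XYZMN$, the above protocol satisfies
\[
\Pr\left[M'N'\ne\hat M\hat N\ \middle|\ XYZ\hat M\hat N=xyzmn\right]\le\frac{r_1}{L_1}+\frac{r_2}{L_2}+\frac{r_3}{L_1L_2}\ln\frac{|\M||\N|}{\delta}+\delta.
\]
\end{lemma}

\begin{proof}
Condition also on $A=a$ and $B=b$. Write $q\defeq p_{MN|Z=z}$, $S\defeq E_a(m)$ and $T\defeq F_b(n)$. Given the inputs, we have conditioned on one event about Alice's clocks and one about Bob's, so the two families remain independent. By Fact~\ref{fact:race},
\begin{equation}\label{eq:means}
\mathbb{E}[S]=\frac{p_{M|X=x}(m)}{L_1},\qquad\mathbb{E}[T]=\frac{p_{N|Y=y}(n)}{L_2},
\end{equation}
and $E_a(m')\ge U_{m'}$ and $F_b(n')\ge V_{n'}$ for $m'\ne m$ and $n'\ne n$. Here the $U_{m'}$ and $V_{n'}$ are uniform on $[0,1]$, and they are, together with $S$ and $T$, mutually independent.

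Charlie errs only if some $(m',n')\ne(m,n)$ satisfies
\begin{equation}\label{eq:beat}
E_a(m')\,F_b(n')\le ST\,\frac{q(m',n')}{q(m,n)}.
\end{equation}
Fix $S$ and $T$, and sum the probability of Eq.~\eqref{eq:beat} over the three kinds of pairs.
\begin{itemize}
\item If $m'\ne m$ and $n'=n$, then $T$ cancels and Eq.~\eqref{eq:beat} forces $U_{m'}\le S\,q(m',n)/q(m,n)$. These pairs contribute at most
\[
S\sum_{m'}\frac{q(m',n)}{q(m,n)}=\frac{S}{p_{M|N=n,Z=z}(m)}.
\]
\item By symmetry, the pairs with $m'=m$ and $n'\ne n$ contribute at most $T/p_{N|M=m,Z=z}(n)$.
\item If $m'\ne m$ and $n'\ne n$, then Eq.~\eqref{eq:beat} forces $U_{m'}V_{n'}\le ST\,q(m',n')/q(m,n)$. By Fact~\ref{fact:area} with $\theta\defeq\delta/(|\M||\N|)$, these pairs contribute at most
\[
\sum_{m',n'}\left(\theta+ST\,\frac{q(m',n')}{q(m,n)}\ln\frac1\theta\right)=\delta+\frac{ST}{q(m,n)}\ln\frac{|\M||\N|}{\delta}.
\]
\end{itemize}
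Add the three contributions and average over $S$ and $T$, using Eq.~\eqref{eq:means} and $\mathbb{E}[ST]=\mathbb{E}[S]\,\mathbb{E}[T]$. This gives the stated bound for every $a$ and $b$.
\end{proof}

\begin{remark}
The shared randomness can be made finite. Almost surely, each of the three minima is attained at a unique point. Rounding every clock to a sufficiently fine and wide finite grid therefore changes the output with arbitrarily small probability. The gap between $4\delta$ and $8\delta$ absorbs this loss.
\end{remark}

\subsection{Comparison with the bounds obtained by Poisson matching}

The closest earlier argument is that of Liu and Li~\cite{LL}, which builds on~\cite{LA}. Apply their main theorem with the auxiliary variables $(A,M)$ and $(B,N)$, for uniform $A$ and $B$, decoded in this order. It bounds the error in Task C, with public randomness, by
\[
\mathbb{E}\left[\min\left\{1,\ \gamma\,\frac{r_1}{L_1}+\frac{r_2}{L_2}+\gamma\,\frac{r_3}{L_1L_2}\right\}\right],\qquad\gamma\defeq1+\ln(L_2|\N|).
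\]
Here the logarithmic factor also multiplies $r_1$, so this bound as stated does not imply Theorem~\ref{thm:main}. One can expect to repair that by weighting the ranks differently. The more important difference is in what the proofs need.

Starting from the exponential race, the argument of~\cite{LL} has three further layers. The generalized Poisson matching lemma bounds the expected rank of the correct symbol. A refinement lemma converts ranks into a random distribution and controls the reciprocal of its mass at the correct symbol. Finally, the two decoding stages are analysed by matching again, the first of them against this random distribution.

Lemma~\ref{lem:decode} uses no ranks, no intermediate distribution and no decoding order. Its first two cases are a weak form of the basic Poisson matching lemma of~\cite{LA}, which takes one line here. Its third case replaces the three layers by the integral in Fact~\ref{fact:area}, a continuous relative of the harmonic sum behind $\gamma$. Joint decoding by a likelihood score is itself an old idea; see~\cite{YAG} for a one-shot version with codebooks of fixed size. What we have not seen before is its use with the product of the two clocks.

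\section{Lower bound on the total communication}
\label{sec:lower}

The area under the hyperbola is a real cost. The example below forces any protocol to accommodate rectangles of equal area and many different shapes.

\begin{theorem}\label{thm:lower}
For every integer $k\ge1$, there is an instance of Task C with trivial $Z$ and $|\M|=|\N|=2^{2k}$ such that $r_1,r_2\le2^k$ and $r_3=2^{2k}$ on the whole support, while every $(R_1,R_2,\epsilon)$ protocol with $\epsilon<1$ satisfies
\[
R_1+R_2\ge2k+\log k-\log\frac{3}{(1-\epsilon)^2}.
\]
\end{theorem}

\begin{proof}
Let $J$ be uniform on $[k]$ and let $W,P,Q$ be uniform on $\{0,1\}^k$, all independent. Writing $P_{\le j}$ for the first $j$ bits of $P$, set
\[
M\defeq(W,P),\qquad N\defeq(W,Q),\qquad X\defeq(J,W,P_{\le J}),\qquad Y\defeq(J,W,Q_{\le k-J}).
\]
The remaining bits of $P$ and $Q$ are independent of each other and of $XY$, so the Markov conditions hold. On the support we have $p_{M|X}=2^{J-k}$, $p_{N|Y}=2^{-J}$, $p_{M|N}=p_{N|M}=2^{-k}$ and $p_{MN}=2^{-3k}$. Hence $r_1=2^J$, $r_2=2^{k-J}$ and $r_3=2^{2k}$.

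Say that a protocol {\em succeeds} if $XYM'N'$ lies in the support of $XYMN$. This has probability at least $1-\epsilon$. Fix all shared and private randomness so that it succeeds on at least a $1-\epsilon$ fraction of the $k2^{2k}$ equally likely input pairs.

Call a pair of messages a {\em cell}; there are at most $2^{R_1+R_2}$ cells. For a cell $c$, let $w(c)$ be the first component of Charlie's output $m'$ on $c$. Given $J=j$ and $W=w$, Alice has $2^j$ possible inputs and Bob has $2^{k-j}$. The cells they use thus form a product set $\R_{j,w}$ with sides at most $2^j$ and $2^{k-j}$. Define
\[
f(c)\defeq\left|\{j\in[k]:c\in\R_{j,w(c)}\}\right|.
\]
A successful input pair with $J=j$ and cell $c$ has $W=w(c)$, and it is determined by $j$ and the output on $c$. Therefore $\sum_cf(c)\ge(1-\epsilon)k2^{2k}$. On the other hand, taking the shorter side in each direction gives $|\R_{j,w}\cap\R_{j',w}|\le2^{k-|j-j'|}$, so
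\[
\sum_cf(c)^2\le\sum_w\sum_{j,j'}|\R_{j,w}\cap\R_{j',w}|\le2^{2k}\sum_{j,j'}2^{-|j-j'|}\le3k2^{2k}.
\]
The Cauchy--Schwarz inequality yields $(1-\epsilon)^2k^22^{4k}\le2^{R_1+R_2}\cdot3k2^{2k}$, as claimed.
\end{proof}

Now fix $\epsilon,\delta$ with $\epsilon+8\delta<1$, and suppose that the term $\log\log\frac K\delta$ in Eq.~\eqref{eq:hyp} were multiplied by a constant $\lambda\in[0,1)$. The above instance would satisfy the modified hypothesis with
\[
R_1=R_2=k+2\log\frac1\delta+\frac\lambda2\log\log\frac{2^{2k}}{\delta}.
\]
The conclusion of Theorem~\ref{thm:main}, or that of~\cite{AY}, would then give a protocol using $2k+\lambda\log k+O(1)$ bits in total. For large $k$, this contradicts Theorem~\ref{thm:lower}.

\subsection*{Conclusion}

The one-shot region of Anshu and Yao follows from two exponential races and a union bound, once Charlie scores a pair by the product of its clocks. The only dependence on the alphabet sizes comes from pairs that are wrong in both coordinates, and it is unavoidable in a bound stated through $r_1,r_2,r_3$. The question in~\cite{AY} of characterizing Task C without auxiliary random variables is not addressed by our argument.

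\end{document}
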